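\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Dmod}{\mathrm D}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\QC}{QCoh}
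\DeclareMathOperator{\IC}{IndCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{Nilpotent Singular Support as the Classical Limit\\ of Quantum Geometric Langlands Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a sheaf of DG categories on the plane of twists of $\N=4$ super Yang--Mills theory. Its fibers are twisted D-modules on $\Bun_G$ at finite level, and ind-coherent sheaves with nilpotent singular support at infinite level. It is a renormalization of the categorified geometric quantization of Elliott and Yoo, whose fiber at infinite level contains only quasi-coherent sheaves. We also prove that the nilpotent cone is the largest singular support condition compatible with quantization.
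\end{abstract}

\section{Introduction}

Two kinds of category appear in the geometric Langlands program: twisted D-modules on the stack of $G$-bundles, and ind-coherent sheaves with nilpotent singular support on the stack of flat connections. The purpose of this paper is to realize both as fibers of one family, obtained by applying a single rule to the twists of 4d $\N=4$ gauge theory.

Kapustin and Witten \cite{KW} arranged the Langlands categories along a line of topological twists. In the algebraic version of their story due to Elliott and Yoo \cite{EY20}, a twist is labelled by a point $(\lambda,\mu)\in\mathbb A^2$, and geometric quantization of its phase space gives D-modules of level $\lambda/\mu$. For $\mu=0$ the procedure gives quasi-coherent sheaves, and this category is too small for Langlands duality \cite{AG}. Elliott and Yoo point out the discrepancy, and leave open the problem of combining their quantization with singular support conditions. We solve this problem for every connected reductive group.

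\subsection{The Geometric Langlands Categories}

Fix a smooth connected projective curve $C$ over $\CC$, a point $x\in C$, a connected reductive group $G$, and a non-degenerate invariant symmetric form on $\fg$. The form is a 2-shifted symplectic structure on $BG$. Its integral over $C$ is a closed 1-form of degree one on $\Bun_G(C)$, or equivalently a twisting for differential operators. We call it $\alpha$. Let $\beta$ be half of the twisting defined by the canonical bundle of $\Bun_G(C)$. We write $\Dmod_\kappa(\Bun_G(C))$ for the category of D-modules twisted by $\kappa\alpha+\beta$, defined as a limit over quasi-compact open substacks. For $G$ simple and simply connected, one can normalize the form so that this is the category denoted the same way in \cite{EY20}.

Let $\Flat^\lambda_G(C)$ be the derived stack of $G$-bundles with a $\lambda$-connection. It is the stack $\Flat_G(C)$ of flat bundles if $\lambda=1$, and the stack $\Higgs_G(C)$ if $\lambda=0$. A point of its stack of singularities is a $\lambda$-connection together with a horizontal section $\xi$ of the adjoint bundle. Requiring $\xi$ to be nilpotent defines the cone $\N$, and hence the categories
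\[\QC(\Flat^\lambda_G(C))\subset\IC_\N(\Flat^\lambda_G(C))\subset\IC(\Flat^\lambda_G(C))\]
of Arinkin and Gaitsgory \cite{AG}. For $\lambda\neq0$, it is the middle one that is Langlands dual to $\Dmod_0(\Bun_{G^\vee}(C))$ \cite{GLC}.

\subsection{Review of Previous Work}

The twist labelled by $(\lambda,\mu)$ assigns to $\CC\times C$ the $\mu$-de Rham stack $\Flat^\lambda_G(C)_{\mu\text{-dR}}$. Our starting point is the following result.

\begin{theorem}[{\cite[Section 4]{EY20}}]\label{EY_thm}
Let $G$ be simple and simply connected, and assume that $\Flat_G(C)$ is symplectomorphic to the twisted cotangent stack $T^*_\alpha\Bun_G(C)$. The categorified geometric quantization of $\Flat^\lambda_G(C)_{\mu\text{-dR}}$ is $\Dmod_{\lambda/\mu}(\Bun_G(C))$ if $\mu\ne0$, and is $\QC(\Flat^\lambda_G(C))$ if $\mu=0$.
\end{theorem}

The assumption has since been verified by Safronov.

\begin{theorem}[{\cite{Saf}}]\label{Saf_thm}
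For $G$ and the invariant form as above, there is an equivalence $\Flat_G(C)\simeq T^*_\alpha\Bun_G(C)$ of 0-shifted symplectic stacks over $\Bun_G(C)$.
\end{theorem}

Rescaling, and using $\Higgs_G(C)\simeq T^*\Bun_G(C)$, we get $\Flat^\lambda_G(C)\simeq T^*_{\lambda\alpha}\Bun_G(C)$ for every $\lambda$.

It is also known that the categories of Theorem \ref{EY_thm} fit into a family. Stoyanovsky \cite{Sto} constructed one over the line of levels for simple groups, and Zhao \cite{Zhao} treated all reductive groups. In both cases the fiber at infinite level is $\QC(\Flat_G(C))$. Zhao describes a further step, which he does not carry out: to renormalize the family so that this fiber becomes $\IC_\N$ \cite[Section 1.2]{Zhao}. Chen \cite{Chen} studies the related Rees family of filtered D-modules on a smooth stack, together with its coherent objects.

Two other works are close to ours. Working at the B-twist, Elliott and Yoo \cite{EY19} interpreted nilpotent singular support as a \emph{vacuum condition}: the local operators $\CC[\fg]^G$ should act with support at the origin. We take this idea from them and impose it on the whole family. P\u adurariu and Toda \cite{PT} introduced limit categories on cotangent stacks as a model for the classical limit of D-modules. They expect the subcategory with nilpotent singular support to be related to compact D-modules \cite[Remark 3.19]{PT}.

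\subsection{Goals of this Paper}

We will define three categories over $R=\CC[\lambda,\mu]$. The first, $\Q_G$, is the quantization of Theorem \ref{EY_thm} performed over $R$. The largest, $\Q^\coh_G$, is obtained by ind-completing its coherent objects over each quasi-compact open substack. In between is $\Q^\vac_G$, where we keep only the coherent objects satisfying the vacuum condition. We prove two results about them.

\begin{enumerate}
\item First, the middle family has the correct fiber at every twist.

\begin{theorem}[see Section \ref{proofs_section}]\label{main_thm}
There are fully faithful $R$-linear functors $\Q_G\hookrightarrow\Q^\vac_G\hookrightarrow\Q^\coh_G$, and the following statements hold.
\begin{enumerate}
\item Over the locus $\mu\ne0$ the first functor is an equivalence, and the fiber at $(\lambda,\mu)$ is $\Dmod_{\lambda/\mu}(\Bun_G(C))$.
\item For every $\lambda\in\CC$, the fiber of the first functor at $(\lambda,0)$ is the inclusion
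\[\QC(\Flat^\lambda_G(C))\hookrightarrow\IC_\N(\Flat^\lambda_G(C)).\]
\item The restrictions of $\Q^\vac_G$ to the lines $\mu=1$ and $\lambda=1$ glue to a sheaf of DG categories on $\mathbb P^1$. Its fiber is $\Dmod_\kappa(\Bun_G(C))$ at $\kappa\in\CC$ and $\IC_\N(\Flat_G(C))$ at $\kappa=\infty$.
\end{enumerate}
\end{theorem}

\item Second, the nilpotent cone can be recovered from $\Q^\coh_G$, whose definition does not mention it. For a representation $V$ of $G$, let $V_x$ be the associated tautological bundle at $x$. Tensoring with $V_x$ is the action of a Wilson line.

\begin{theorem}[see Section \ref{proofs_section}]\label{sharp_thm}
The fiber of $\Q^\coh_G$ at $(\lambda,0)$ is a full subcategory of $\IC(\Flat^\lambda_G(C))$. Let $V$ be a faithful representation of $G$. A coherent complex $F$ on $\Flat^\lambda_G(C)$ has nilpotent singular support if and only if both $F$ and $V_x\otimes F$ belong to this fiber.
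\end{theorem}

Tensoring with a vector bundle preserves singular support. So if all coherent complexes with singular support in some cone belong to the fiber, then they all have nilpotent singular support.
\end{enumerate}

The difficulty is that passing to ind-coherent objects does not commute with specialization. A coherent complex at $\mu=0$ carries degree two obstruction classes, and it occurs in the fiber only if these are nilpotent. For example, Theorem \ref{sharp_thm} shows that the fiber of $\Q^\coh_G$ is not all of $\IC$ unless $G$ is trivial. Our main tool is a pointwise criterion for the nilpotence of these classes (Theorem \ref{BS_thm}). It holds on any smooth quotient stack of the kind considered in Section \ref{vacuum_section}.

\begin{remark}
The family $\Q_G$ is in substance already known, by the work reviewed above. The new content is the determination of the fibers of $\Q^\vac_G$ and $\Q_G^\coh$ along $\mu=0$. We take the classical moduli stacks and the quantization ansatz from \cite{EY20} as given, and we prove no new case of Langlands duality.
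\end{remark}

\subsection{Conventions}

We work over $\CC$, and points are closed points. For a cocomplete $R$-linear DG category $\mathcal C$ and a commutative $R$-algebra $R'$, we write $\mathcal C_{R'}=\mathcal C\otimes_RR'$. This is the category of $R'$-modules in $\mathcal C$, so its formation commutes with limits. For $s\in\mathbb A^2$ we write $\mathcal C_s$ for the fiber and $i^*\colon\mathcal C\rightleftarrows\mathcal C_s\colon i_*$ for the adjunction.

We write $\thick(-)$ for the subcategory generated under shifts, cones and retracts. If $\phi\colon\mathrm{id}\to\mathrm{id}[2n]$ is a natural transformation of exact functors, the objects on which $\phi$ is nilpotent form a thick subcategory. Each such object $F$ is a retract of the fiber of some $\phi_F^k$, so it lies in $\thick(\mathrm{cone}(\phi_F))$. An element of the Lie algebra of a linear algebraic group is \emph{nilpotent} if it acts nilpotently in every finite-dimensional algebraic representation.

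\section{Geometric Quantization in Families}

In this section we define the three families for a quotient stack. We return to $\Bun_G(C)$ in Section \ref{application_section}.

\subsection{Twisted Equivariant Complexes}

Let a linear algebraic group $K$ act on a smooth quasi-projective variety $Z$, not necessarily connected, and put $Y=Z/K$. We assume that $Z$ has an ample linearized line bundle, which is automatic for connected $K$. Then every coherent sheaf on $Y$ is a quotient of a vector bundle, and vector bundles compactly generate $\QC(Y)$.

Let $\alpha,\beta$ be two twistings on $Y$, that is, equivariant Picard algebroids on $Z$ with moment maps \cite{BB}. Their fiber product over $T_Z$ is an equivariant Lie algebroid
\[0\to\OO_Zc_\alpha\oplus\OO_Zc_\beta\to\mathcal P\to T_Z\to0.\]
It comes with an equivariant map $m\colon\fk\to\Gamma(Z,\mathcal P)$ lifting the infinitesimal action, such that $[m(\xi),-]$ is the derivative of the $K$-action on $\mathcal P$.

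If $z\in Z$ has stabilizer $H$ and $\xi\in\fh$, then the value of $m(\xi)$ at $z$ has the form $\alpha_z(\xi)c_\alpha+\beta_z(\xi)c_\beta$, with $\alpha_z,\beta_z\in(\fh^*)^H$. We call $\alpha$ \emph{tame} if every $\alpha_z$ vanishes on nilpotent elements. A complex multiple of the twisting of a line bundle is tame, because $\alpha_z$ is then proportional to the differential of a character of $H$.

Let $\D$ be the sheaf of $R$-algebras generated by $f\in\OO_Z$ and $v\in\mathcal P$, with relations
\[f\cdot v=fv,\qquad [v,f]=\mu\,v(f),\qquad [v,v']=\mu\,[v,v']_{\mathcal P},\qquad c_\alpha=\lambda,\qquad c_\beta=\mu.\]
Its order filtration has associated graded $\Sym(T_Z)\otimes R$. At a point with $\mu\neq0$, dividing $\mathcal P$ by $\mu$ identifies $\D$ with differential operators twisted by $(\lambda/\mu)\alpha+\beta$. At $(\lambda,0)$ it is the algebra of functions on the twisted cotangent bundle $T^*_{\lambda\alpha}Z$.

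Let $M$ be a weakly $K$-equivariant quasi-coherent $\D$-module, and write $\xi_M$ for the derivative of the $K$-action. The operator $w_\xi=m(\xi)-\mu\,\xi_M$ is $\D$-linear.

\begin{definition}
An \emph{equivariant complex} is a complex $M$ of weakly equivariant quasi-coherent $\D$-modules with $\D$-linear operators $\iota_\xi$ of degree $-1$, depending linearly and equivariantly on $\xi\in\fk$, such that
\[\iota_\xi^2=0,\qquad d\iota_\xi+\iota_\xi d=w_\xi.\]
We let $\Q=\Q(Z,K)$ be the derived DG category of equivariant complexes. An object is \emph{coherent} if its cohomology is bounded and locally finitely generated over $\D$. The coherent objects form a subcategory $\Coh(\Q)$.
\end{definition}

Modules over the Rees algebra of differential operators are sheaves on the Hodge stack \cite{Sim}. So $\Q$ is the ansatz of \cite{EY20}, carried out over $R$: we take sheaves on the base of the polarization $(T^*_{\lambda\alpha}Y)_{\mu\text{-dR}}\to Y_{\mu\text{-dR}}$, twisted by the prequantum datum $\lambda\alpha$, and $\beta$ is the metaplectic correction. The proofs below use only the explicit definition.

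\begin{lemma}\label{basic_lemma}
\begin{enumerate}
\item The forgetful functor $\Q\to\QC(Y\times\mathbb A^2)$ is monadic, with left adjoint $\ind$. The category $\Q_{R'}$ is given by the same construction applied to $\D\otimes_RR'$.
\item The objects $\ind(V\otimes R)$, for $V$ a vector bundle on $Y$, are coherent and compactly generate $\Q$. If $M$ is coherent, then $\Hom(M,-)$ commutes with filtered colimits that are uniformly bounded below.
\item If $q\colon Z'\to Z$ is a $K$-equivariant $K'$-torsor, then $q^*\colon\Q(Z,K)\to\Q(Z',K\times K')$ is an equivalence that identifies the coherent objects.
\item The fiber of $\Q$ at $(\lambda,\mu)$ is the category of $((\lambda/\mu)\alpha+\beta)$-twisted D-modules on $Y$ if $\mu\ne0$, and is $\QC(T^*_{\lambda\alpha}Y)$ if $\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left adjoint is $\ind(E)=\Sym(\fk[1])\otimes(\D\otimes_{\OO_Z\otimes R}E)$, with the Chevalley--Eilenberg differential of the operators $w_\xi$. Filter it by order plus exterior degree. The associated graded is $E\otimes\Sym(\mathbb T_Y)$, where $\mathbb T_Y=(\fk\otimes\OO_Z\to T_Z)$ is the tangent complex. In particular $\ind$ is exact and compatible with base change. The forgetful functor is conservative and preserves colimits, so Barr--Beck gives (1) and the compact generation in (2). The generators are coherent by inspection.

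Every equivariant complex has a resolution built from these generators, and such a resolution is flat over $\OO_Z\otimes R$. Since $\D$ is noetherian, a coherent object can be approximated in any range of degrees by finitely many generators. This proves the rest of (2).

In (3), the functor $q^*$ commutes with the forgetful functors, so it induces a filtered map of monads. Its associated graded is $\Sym$ of the quasi-isomorphism between the two presentations of $\mathbb T_Y$. Hence $q^*$ is a t-exact equivalence commuting with $\ind$. The coherent objects in the heart are the quotients of the modules $H^0(\ind(V\otimes R))$, so they correspond.

For $\mu\neq0$ in (4), divide $\mathcal P$ and the $\iota_\xi$ by $\mu$. We obtain the standard model for the equivariant derived category (\cite{BL95}, \cite[Section 7.6]{BD}). The comparison extends to unbounded complexes because both sides are left complete. For $\mu=0$ we obtain equivariant DG modules over the Koszul complex of the moment map $m\colon T^*_{\lambda\alpha}Z\to\fk^*$. These are sheaves on the derived Hamiltonian reduction, which is $T^*_{\lambda\alpha}Y$.
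\end{proof}

\subsection{Local Operators and the Vacuum Condition}\label{vacuum_section}

Untwisted equivariant complexes, on $Z$ or on a point, act on $\Q$ by tensor product. Let
\[W(\fk)=R\otimes\Sym(\fk^*[-1])\otimes\Sym(\fk^*[-2])\]
be the Weil algebra of $\fk\otimes R$, with the Lie bracket multiplied by $-\mu$. With its usual contractions it is an untwisted equivariant complex on a point, and $R\to W(\fk)$ is a quasi-isomorphism. Multiplication by a polynomial $p\in\CC[\fk]^K$ of degree $n$ is an endomorphism of $W(\fk)$. Through $M\simeq W(\fk)\otimes_RM$, it gives a natural transformation $p\colon M\to M[2n]$ on $\Q$. These \emph{local operators} commute with base change, with restriction to open subsets, and with $q^*$.

For the rest of this section and the next, $K$ is connected and reductive.

\begin{definition}\label{vac_def}
Homogeneous polynomials $p_1,\dots,p_r\in\CC[\fk]^K$ of positive degree form a \emph{vacuum system} if
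\begin{itemize}
\item[(V1)] for every $z\in Z$, their common zeros in the Lie algebra of the stabilizer of $z$ are nilpotent;
\item[(V2)] their images in $H^\bullet_{\mathrm{dR}}(Y)$ generate the same ideal as the image of $H^{>0}_{\mathrm{dR}}(BK)$.
\end{itemize}
Fix such a system, and let $\Coh^\vac(\Q)\subset\Coh(\Q)$ consist of the objects on which each $p_j$ is nilpotent. We define
\[\Q^\vac=\Ind(\Coh^\vac(\Q)),\qquad\Q^\coh=\Ind(\Coh(\Q)).\]
\end{definition}

Any set of homogeneous generators of $\CC[\fk]^K$ is a vacuum system. The stack $Y$ has finite cohomological dimension, so the generators in Lemma \ref{basic_lemma}(2) have no self-extensions of large degree. Thus all compact objects of $\Q$ lie in $\Coh^\vac(\Q)$, and we have fully faithful $R$-linear functors
\[\Q\hookrightarrow\Q^\vac\hookrightarrow\Q^\coh.\]

\section{Specializing the Family}

We now compute the fibers of $\Q^\vac$ and $\Q^\coh$. After some formal preparation we treat the A-type twists, where $\mu\neq0$, and then the B-type twists, where $\mu=0$.

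\subsection{Base Change and Obstruction Classes}

The functors $i^*$ and $i_*$ preserve coherence, because the residue field of a point is perfect over $R$.

\begin{lemma}\label{base_change_lemma}
Let $\mathcal T\subset\Coh(\Q)$ be a thick subcategory, and let $R'$ be $R[\mu^{-1}]$ or the residue field of a point. Then $\Ind(\mathcal T)_{R'}$ is the ind-completion of the thick subcategory of $\Coh(\Q_{R'})$ generated by the objects $M\otimes_RR'$ for $M\in\mathcal T$.
\end{lemma}

\begin{proof}
The category $\Ind(\mathcal T)_{R'}$ is compactly generated by the images of objects of $\mathcal T$, with morphism complexes $\Hom(M,N)\otimes_RR'$. In $\Q_{R'}$ the corresponding complex is $\Hom(M,N\otimes_RR')$. The two agree when $R'$ is perfect over $R$. They agree for $R[\mu^{-1}]$ by Lemma \ref{basic_lemma}(2).
\end{proof}

\begin{definition}
An object of $\Coh(\Q_s)$ is \emph{quantizable} if it lies in $\thick(i^*\Coh(\Q))$.
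\end{definition}

By Lemma \ref{base_change_lemma}, the quantizable objects are exactly the compact objects of the fiber $\Q^\coh_s$. We do not ask that such an object itself deform. For instance, a skyscraper sheaf at a smooth point is quantizable.

Let $t$ stand for $\lambda$ or $\mu$, and let $j_t$ be the inclusion of $s$ in the line along which only $t$ varies. For any $R$-linear category $\mathcal C$, the counit fits into a natural triangle
\begin{equation}\label{chi_eq}
F[1]\to j_t^*j_{t*}F\to F\xrightarrow{\ \chi_t\ }F[2],\qquad F\in\mathcal C_s.
\end{equation}
These are Eisenbud's operators \cite{Eis}. The triangles come from the action on $\mathcal C_s$ of modules over $\CC\otimes_R\CC$, which is an exterior algebra with one generator for each line. Therefore $R$-linear functors preserve $\chi_t$, and $i^*i_*\simeq j_\lambda^*j_{\lambda*}\circ j_\mu^*j_{\mu*}$.

\begin{lemma}\label{chi_lemma}
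An object $F\in\Coh(\Q_s)$ is quantizable if and only if $\chi_\lambda$ and $\chi_\mu$ are nilpotent on $F$. In that case $F\in\thick(i^*i_*F)$.
\end{lemma}

\begin{proof}
The counit splits on the image of $j_t^*$, so $\chi_t$ vanishes on every $i^*M$. It is therefore nilpotent on every quantizable object.

Conversely, suppose both classes are nilpotent on $F$, and put $F'=j_\mu^*j_{\mu*}F$. By \eqref{chi_eq} we have $F\in\thick(F')$ and $F'\in\thick(F)$. Hence $\chi_\lambda$ is nilpotent on $F'$, and so $F'\in\thick(j_\lambda^*j_{\lambda*}F')=\thick(i^*i_*F)$. Finally, $i_*F$ is coherent.
\end{proof}

\subsection{A-type Twists}

The next statement is a version over a base of a familiar description of compact D-modules on a quotient stack. Compare the theory of safe D-modules in \cite{DG}, and \cite[Section 12]{AG}.

\begin{prop}\label{A_prop}
The functor $\Q\to\Q^\vac$ becomes an equivalence over $R'=R[\mu^{-1}]$.
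\end{prop}

\begin{proof}
By Lemma \ref{base_change_lemma}, it suffices to show that a coherent object $M\in\Q_{R'}$ on which the $p_j$ are nilpotent is compact. After rescaling by $\mu$, the untwisted categories for $Z$ and for a point become $\Dmod(Y)\otimes R'$ and $\Dmod(BK)\otimes R'$. An invariant polynomial becomes a unit multiple of its Chern--Weil class. The action of $\Dmod(BK)$ on $\Q_{R'}$ factors through $\Dmod(Y)$. So by (V2), free generators $q_1,\dots,q_n$ of $H^\bullet_{\mathrm{dR}}(BK)$ act nilpotently on $M$. Thus $M\in\thick(\Kos(q)\otimes M)$, where $\Kos(q)\in\Dmod(BK)$ is their Koszul complex on the unit $\mathbf 1$.

Since $K$ is connected, coherent objects of $\Dmod(BK)$ are equivalent to perfect DG modules over $H^\bullet_{\mathrm{dR}}(BK)$ \cite[Section 12]{BL94}. The coherent object $E=\ind(\CC)$ satisfies $\Hom(E,\mathbf 1)=\CC$, so it corresponds to the dual of the residue field. Hence $E$ is a shift of $\Kos(q)$.

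It remains to see that $E\otimes M$ is compact. The map $M\to E\otimes M$, $y\mapsto1\otimes y$, exhibits $E\otimes M$ as freely generated under the $\iota_\xi$ by the underlying weakly equivariant complex of $M$. This can be checked on the associated graded for exterior degree. Therefore
\[\Hom(E\otimes M,N)=R\Gamma(Z,R\mathcal Hom_{\D\otimes_R R'}(M,N))^K.\]
Locally $\D\otimes_RR'$ has finite global dimension, since its associated graded is regular, so $M$ is locally perfect. As $Z$ is quasi-compact and $K$ is reductive, the right-hand side commutes with colimits in $N$.
\end{proof}

\subsection{B-type Twists}\label{B_section}

From here to the end of the section we fix a point $s=(\lambda_0,0)$. Put $T=T^*_{\lambda_0\alpha}Z$, let $\widetilde X\subset T$ be the derived zero locus of the moment map, and let $X=\widetilde X/K=T^*_{\lambda_0\alpha}Y$. Thus $\Coh(\Q_s)=\Coh(X)$.

Let us recall the facts about singular support that we need. The scheme of singularities of $\widetilde X$ consists of the pairs $(y,\xi)\in\widetilde X\times\fk$ such that $\xi$ fixes $y$. Let $\N$ be the locus where $\xi$ is nilpotent. By (V1) it is cut out by the $p_j$. At $\mu=0$ the Weil algebra is the Koszul resolution of $\CC$ over $\Sym(\fk[1])$. So $\CC[\fk]$ acts on $W(\fk)\otimes F$ by the cohomology operators of the complete intersection $\widetilde X$, and these operators define singular support \cite[Section 5]{AG}. We use two consequences.

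\begin{itemize}
\item[(S1)] The category $\IC_\N(X)$ is the part of $\IC(X)$ on which the $p_j$ act locally nilpotently. Since $\IC(X)=\Ind(\Coh(X))$ \cite{DG}, it is generated by the Koszul complexes of the $p_j$ on coherent objects. Hence it equals $\Ind(\Coh_\N(X))$, where $\Coh_\N(X)$ consists of the coherent complexes on which every $p_j$ is nilpotent.
\item[(S2)] Over an affine open subset of $Z$, the module $\Ext^\bullet_{\widetilde X}(F,F')$ is finitely generated over $\OO(T)\otimes\CC[\fk]$ for coherent $F$ and $F'$ (\cite{Gul}, \cite[Theorem 4.1.8]{AG}).
\end{itemize}

Let $z\in Z$ have stabilizer $H$. Taking the derived fiber of the underlying $\OO_Z$-module gives an $R$-linear functor
\[\Q(Z,K)\to\Q(\{z\},H),\qquad M\mapsto M_z,\]
where we retain the operators $\iota_\xi$ for $\xi\in\fh$. On the target we have
\begin{equation}\label{w_eq}
w_\xi=\lambda\,\alpha_z(\xi)+\mu\,(\beta_z(\xi)-\xi_M).
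\end{equation}
If $\lambda_0\alpha_z\neq0$, then the fiber $\widetilde X_z$ of $\widetilde X$ over $z$ is empty, and we set $\HH_z(F)=0$. Otherwise we make the following definition.

\begin{definition}
Let $F\in\Coh(X)$, and represent $F_z$ by a bounded equivariant complex. Choose a basis $\xi_a$ of $\fh$, with dual coordinates $u^a$ of degree two. The \emph{Cartan cohomology} of $F$ at $z$ is the $\CC[\fh]$-module
\[\HH_z(F)=H^\bullet\Big(F_z\otimes\CC[\fh],\ d+\sum_au^a\iota_{\xi_a}\Big)=\Ext^\bullet_{\Sym(\fh[1])}(\CC,F_z).\]
We do not take $H$-invariants. Its \emph{weight operator} is $\Theta=\sum_au^a(\xi_a)_{F_z}$.
\end{definition}

The operator $\Theta$ commutes with the differential, because $\sum_{a,b} u^au^b\iota_{[\xi_a,\xi_b]}=0$. The quasi-isomorphism $W(\fk)\to W(\fh)$ shows that a local operator $p$ acts on $\HH_z(F)$ as multiplication by $p|_\fh$, up to sign.

The next proposition reduces questions of nilpotence to Cartan cohomology. Its proof uses standard methods from the theory of support varieties \cite{AB}.

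\begin{prop}\label{detection_prop}
Let $F\in\Coh(X)$ and $\phi\in\Ext^{2n}_X(F,F)$. If $\phi$ acts locally nilpotently on $\HH_z(F)$ for every $z\in Z$, then $\phi$ is nilpotent.
\end{prop}

\begin{proof}
We first reduce to the affine case. Pullback to $\widetilde X$ is faithful, because the constants are a direct summand of the $K$-module $\OO(K)$. If an endomorphism vanishes on each of $k$ open sets forming a cover, then its $k$-th power vanishes. Indeed, it factors through the local cohomology along the complement of each open set. So we may forget equivariance and assume that $Z$ is affine.

Next we restrict to a fiber. Suppose that $\phi$ is not nilpotent. Let $A\subset\Ext^\bullet(F,F)$ be the subalgebra generated by $\phi$ and by the central image of $\OO(T)\otimes\CC[\fk]$. It is a finitely generated commutative $\CC$-algebra, so it has a maximal ideal $\fm$ not containing $\phi$. Let $z\in Z$ be the point below $\fm$. For coherent $F'$ put
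\[\mathcal E(F')=\Ext^\bullet(F,F')_\fm.\]
This is a finitely generated $A_\fm$-module by (S2), and $\mathcal E(F)\ne0$.

If $f\in\OO(Z)$ vanishes at $z$ and $\mathcal E(F')\neq0$, then Nakayama's lemma shows that $\mathcal E$ is non-zero on the cone of $f\colon F'\to F'$. Applying this to generators $f_1,\dots,f_k$ of the ideal of $z$ gives $\mathcal E(F\otimes\Kos(f))\ne0$. Since $\Kos(f)\in\thick(\CC_z)$, we get $\mathcal E(F\otimes\CC_z)\neq0$, and $\phi$ is invertible on this module. Now
\[\Ext^\bullet(F,F\otimes\CC_z)=\Ext^\bullet_{\widetilde X_z}(F_z,F_z),\]
so the restriction $\phi_z$ is not nilpotent. In particular $\widetilde X_z$ is non-empty.

Finally we use the shape of the fiber. The moment map on the fiber of $T$ over $z$ is affine linear, and its linear part has image $\fh^\perp\subset\fk^*$. Choosing a complement to $\fh$ in $\fk$ gives $\OO(\widetilde X_z)\simeq B\otimes\Sym(\fh[1])$, with $B$ a polynomial ring. As $B$ is regular, $\Coh(\widetilde X_z)=\thick(B)$. By adjunction,
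\[\Ext^\bullet_{\widetilde X_z}(B,F_z)=\HH_z(F).\]
This module is finitely generated over $B\otimes\CC[\fh]$, and $\phi_z$ acts on it linearly. By hypothesis the action is locally nilpotent, so it is nilpotent. Then $\phi_z$ acts nilpotently on $\Ext^\bullet(F',F_z)$ for every $F'\in\thick(B)$. Taking $F'=F_z$ gives a contradiction.
\end{proof}

We can now say exactly which complexes are quantizable.

\begin{theorem}\label{BS_thm}
For $F\in\Coh(X)$ the following are equivalent.
\begin{enumerate}
\item The complex $F$ is quantizable.
\item For every $z\in Z$, the operators $\alpha_z$ and $\Theta-\beta_z$ are nilpotent on $\HH_z(F)$.
\item For every $z\in Z$, these operators are locally nilpotent on $\HH_z(F)$.
\end{enumerate}
Here $\alpha_z,\beta_z\in\fh^*$ act through $\CC[\fh]$.
\end{theorem}

\begin{remark}
This is a Bohr--Sommerfeld condition. Along each direction $\xi$ in the support of $\HH_z(F)$, the only permitted weight of $\xi$ is the metaplectic shift $\beta_z(\xi)$. Conditions on weights of automorphism groups also define the limit categories of \cite{PT}. Those confine the weights to an interval, and give different categories from ours.
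\end{remark}

\begin{proof}
By Lemma \ref{chi_lemma} and Proposition \ref{detection_prop}, it is enough to identify the actions of $\chi_\lambda$ and $\chi_\mu$ on $\HH_z(F)$. We may assume that $\lambda_0\alpha_z=0$. The functor $M\mapsto M_z$ is $R$-linear, so we may compute in $\Q(\{z\},H)$.

Restrict to one of the two lines through $s$, with coordinate $\tau=\lambda-\lambda_0$ or $\tau=\mu$, and let $j$ be the inclusion of $s$. Equation \eqref{w_eq} becomes $w_\xi=\tau\rho(\xi)$, where
\[\rho(\xi)=\alpha_z(\xi)\qquad\text{or}\qquad\rho(\xi)=\beta_z(\xi)-\xi_M\]
respectively. Given an equivariant complex $M$ over $\CC[\tau]$, adjoin an odd variable $e$ of degree $-1$ with $de=\tau$, and set
\[M^\flat=M\oplus eM,\qquad\iota^\flat_\xi=\iota_\xi-e\rho(\xi).\]
Then $[d,\iota^\flat_\xi]=\tau\rho(\xi)-\tau\rho(\xi)=0$. We also have $(\iota_\xi^\flat)^2=e[\iota_\xi,\rho(\xi)]=0$, since $[\xi_M,\iota_\xi]=\iota_{[\xi,\xi]}=0$. The operators $\iota^\flat_\xi$ are $H$-equivariant because $\alpha_z$ and $\beta_z$ are invariant. So $M^\flat$, regarded as a complex over $\CC$, is an equivariant complex for the point $s$.

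The functor $M\mapsto M^\flat$ preserves quasi-isomorphisms. The projection $M^\flat\to M/\tau M$ respects the contractions, and is a quasi-isomorphism when $M$ has no $\tau$-torsion. Hence $M^\flat$ represents $j^*M$. For $N=F_z$, the counit triangle is therefore represented by the short exact sequence
\[0\to eN\to(j_*N)^\flat\to N\to0.\]
The identification $eN=N[1]$ agrees with the one in \eqref{chi_eq} up to a natural automorphism of the identity functor, which has no effect on nilpotence or local nilpotence.

It remains to compute the connecting map on Cartan cohomology. If $y\in N\otimes\CC[\fh]$ is a cocycle, then
\[\Big(d+\sum_au^a\iota^\flat_{\xi_a}\Big)y=-e\sum_au^a\rho(\xi_a)\,y.\]
Up to sign, $\chi_\lambda$ thus acts by $\alpha_z$ and $\chi_\mu$ acts by $\Theta-\beta_z$.
\end{proof}

\subsection{The Nilpotent Cone}

For a representation $V$ of $K$, we write $V\otimes F$ for the tensor product of $F$ with the associated vector bundle on $X$. We say that $V$ \emph{detects nilpotents} if, for every stabilizer $H$, each element of $\fh$ acting nilpotently on $V$ is nilpotent. Any faithful representation has this property.

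\begin{theorem}\label{local_thm}
Suppose that $\alpha$ and $\beta$ are tame.
\begin{enumerate}
\item Every object of $\Coh_\N(X)$ is quantizable, and $\Q^\vac_s\simeq\IC_\N(X)$.
\item Suppose that $V$ detects nilpotents. Then $F\in\Coh(X)$ lies in $\Coh_\N(X)$ if and only if both $F$ and $V\otimes F$ are quantizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F\in\Coh_\N(X)$ and $z\in Z$. Each $p_j|_\fh$ is nilpotent on $\HH_z(F)$. By (V1) and the Nullstellensatz, so is every polynomial on $\fh$ that vanishes on the nilpotent elements. By tameness this applies to $\alpha_z$ and $\beta_z$.

Now let $y$ be a cocycle in $F_z\otimes\CC[\fh]$. It lies in $L\otimes\CC[\fh]$ for some finite-dimensional $H$-stable subspace $L\subset F_z$. On $L\otimes\CC[\fh]$ the operator $\Theta$ is a matrix of linear forms, whose value at $\xi\in\fh$ is $\xi_L$. So the non-leading coefficients of its characteristic polynomial vanish on nilpotent elements, and hence act nilpotently on $\HH_z(F)$. By the Cayley--Hamilton theorem, a power of $\Theta$ kills the class of $y$. Thus condition (3) of Theorem \ref{BS_thm} holds, and $F$ is quantizable.

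By Lemma \ref{chi_lemma} we then have $F\in\thick(i^*i_*F)$. The local operators commute with $i_*$ and $i^*$. So $i_*F\in\Coh^\vac(\Q)$, and $i^*\Coh^\vac(\Q)\subset\Coh_\N(X)$. Therefore
\[\thick(i^*\Coh^\vac(\Q))=\Coh_\N(X).\]
Lemma \ref{base_change_lemma} and (S1) complete the proof of (1).

One direction of (2) follows from (1), because $\Coh_\N(X)$ is stable under $V\otimes-$. For the other, note that $\HH_z(V\otimes F)=V\otimes\HH_z(F)$. The weight operator on this module is $\Theta_V+1\otimes\Theta$, where
\[\Theta_V=\sum_a(\xi_a)_V\otimes u^a\in\operatorname{End}(V)\otimes\CC[\fh].\]
The two summands commute, since $\Theta$ is $\CC[\fh]$-linear. If $F$ and $V\otimes F$ are quantizable, then by Theorem \ref{BS_thm} both $1\otimes\Theta-\beta_z$ and $\Theta_V+1\otimes\Theta-\beta_z$ are nilpotent. Hence $\Theta_V^k$ acts by zero for some $k$. This means that the matrix entries of $\Theta_V^k$ annihilate $\HH_z(F)$.

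The common zeros of these entries are nilpotent elements of $\fh$, because $V$ detects nilpotents. Each $p_j$ vanishes on such elements, so by the Nullstellensatz it is nilpotent on $\HH_z(F)$. By Proposition \ref{detection_prop} it is nilpotent on $F$.
\end{proof}

\begin{example}
Let $Y=BK$ with $K\neq1$ and $\alpha=\beta=0$, so that $\Coh(X)$ consists of coherent equivariant modules over $\Sym(\fk[1])$. A representation $L$ with $\iota=0$ has Cartan cohomology $L\otimes\CC[\fk]$, so it is quantizable exactly when $K$ acts trivially. The trivial representation is therefore quantizable, although its singular support is all of $\fk$. This shows that the condition on $V\otimes F$ cannot be dropped from Theorem \ref{local_thm}(2).
\end{example}

\section{Application to Quantum Geometric Langlands}\label{application_section}

In this section we check the hypotheses of Theorem \ref{local_thm} for $\Bun_G(C)$, with the twistings $\alpha,\beta$ of the introduction. We then pass to the limit over quasi-compact open substacks.

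\subsection{The Families on $\Bun_G(C)$}

Let $U\subset\Bun_G(C)$ be a quasi-compact open substack. For a sufficiently large finite set $S\subset C$ containing $x$, the bundles in $U$ with a trivialization along $S$ form a smooth quasi-projective variety $Z_{U,S}$ (see \cite[Lemma 3.1]{Var}). Thus $U=Z_{U,S}/K$ with $K=G^S$. The stabilizer of a point lying over a bundle $P$ has Lie algebra $\fh=H^0(C,\fg_P)$, embedded in $\fg^S$ by evaluation. Let $p_1,\dots,p_r$ be homogeneous generators of $\CC[\fg]^G$, applied to the factor at $x$.

\begin{lemma}\label{hypotheses_lemma}
The $p_j$ form a vacuum system, and $\alpha$ and $\beta$ are tame. A faithful representation of the factor $G$ at $x$ detects nilpotents.
\end{lemma}

\begin{proof}
For $\xi\in H^0(C,\fg_P)$ the functions $p_j(\xi)$ on $C$ are constant. So if $\xi$ is nilpotent at $x$, it is nilpotent everywhere. This proves (V1) and the last assertion. The ring $H^\bullet_{\mathrm{dR}}(BK)$ is generated by the characteristic classes of the universal bundle at the points of $S$. Their images in $H^\bullet_{\mathrm{dR}}(U)$ are independent of the point, because $C$ is connected. This proves (V2).

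The twisting $\beta$ is tame because it is half that of a line bundle. For $\alpha$ we use an argument going back to Atiyah \cite{At}. The functional $\alpha_z$ is the obstruction to lifting $P$ to $T^*_\alpha\Bun_G(C)\simeq\Flat_G(C)$. Up to a non-zero scalar it is
\[\xi\mapsto\int_C\langle\xi,\mathrm{at}(P)\rangle,\]
where $\mathrm{at}(P)\in H^1(C,\fg_P\otimes\Omega^1_C)$ is the Atiyah class. Suppose $\xi$ is nilpotent. At the generic point of $C$, the Jacobson--Morozov theorem gives a reduction of $P$ to a parabolic subgroup whose nilradical contains $\xi$. This reduction extends over $C$, since partial flag varieties are proper. The Atiyah class then comes from the parabolic subalgebra, which is orthogonal to its nilradical. Hence $\alpha_z(\xi)=0$.
\end{proof}

Enlarging $S$ replaces $Z_{U,S}$ by a torsor over it. By Lemma \ref{basic_lemma}(3) this does not change $\Q$, its coherent objects, or the operators $p_j$. We therefore have categories $\Q(U)\subset\Q^\vac(U)\subset\Q^\coh(U)$ that do not depend on $S$. Restriction to a smaller open substack preserves compact objects, coherent objects and the vacuum condition.

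\begin{definition}
We define
\[\Q_G=\lim_U\Q(U),\qquad\Q^\vac_G=\lim_U\Q^\vac(U),\qquad\Q^\coh_G=\lim_U\Q^\coh(U),\]
where the limits may be computed along any increasing sequence of quasi-compact open substacks exhausting $\Bun_G(C)$.
\end{definition}

\subsection{The Fibers at the Twists of $\N=4$ Gauge Theory}\label{proofs_section}

\begin{proof}[Proof of Theorem \ref{main_thm}]
A limit of fully faithful functors is fully faithful, which gives the two embeddings. Base change commutes with limits. So (a) follows from Proposition \ref{A_prop} and Lemma \ref{basic_lemma}(4).

For (b), Theorem \ref{Saf_thm} identifies $X_U=T^*_{\lambda\alpha}U$ with the preimage of $U$ in $\Flat^\lambda_G(C)$. An element of $\fk$ fixing a point of $\widetilde X$ is an infinitesimal automorphism of the corresponding $\lambda$-connection, that is, a horizontal section of $\fg_P$. So the cone $\N$ of Section \ref{B_section} is the global nilpotent cone. By Lemma \ref{hypotheses_lemma} and Theorem \ref{local_thm}(1), the fiber of $\Q(U)\to\Q^\vac(U)$ is the ind-completion of $\mathrm{Perf}(X_U)\subset\Coh_\N(X_U)$. This is the inclusion $\QC(X_U)\hookrightarrow\IC_\N(X_U)$. These identifications commute with restriction in $U$, and taking the limit proves (b).

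For (c), part (a) identifies $\Q^\vac_G$ with $\Q_G$ on the line $\mu=1$, and on the part of the line $\lambda=1$ where $\mu\neq0$. Dividing $\mathcal P$ and the operators $\iota_\xi$ by $\mu$ identifies equivariant complexes with parameters $(1,\mu)$ and $(\mu^{-1},1)$, as families over $\CC[\mu^{\pm1}]$. This is the required gluing. The fibers are given by (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_thm}]
By Lemma \ref{base_change_lemma}, the fiber of $\Q^\coh(U)$ is the full subcategory of $\IC(X_U)$ generated by the quantizable objects. So the fiber of $\Q^\coh_G$ is a full subcategory of $\IC(\Flat^\lambda_G(C))$. A coherent complex $F$ belongs to it exactly when every $F|_{X_U}$ is quantizable, since $F|_{X_U}$ is compact in $\IC(X_U)$. Nilpotence of singular support is a local condition. The result now follows from Theorem \ref{local_thm}(2) and Lemma \ref{hypotheses_lemma}.
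\end{proof}

\begin{remark}
The proofs use only that $\beta$ is tame. One may therefore add any complex multiple of $\alpha$ to $\beta$, as for a theta angle. This translates the finite levels and leaves the fibers of $\Q^\vac_G$ along $\mu=0$ unchanged. The proofs also apply to the stack $Y$ of bundles with parabolic structure, with $\Flat^\lambda_G(C)$ replaced by $T^*_{\lambda\alpha}Y$, because the properties in Lemma \ref{hypotheses_lemma} are inherited under pullback to $Y$.
\end{remark}

\begin{remark}
We close by comparing the fibers of $\Q^\vac_G$ with the predictions of S-duality.
\begin{itemize}
\item The geometric Langlands equivalence \cite{GLC} identifies the fiber of $\Q^\vac_G$ at $\kappa=0$ with the fiber of $\Q^\vac_{G^\vee}$ at $\kappa=\infty$. For non-abelian $G$, the corresponding fiber of $\Q_{G^\vee}$ accounts for only a proper subcategory.
\item For simple $G$ and irrational $\kappa$, the equivalence between dual fibers is announced in the recent preprint \cite{OAI}. At non-zero rational levels, a duality statement is expected to require further care on the non-quasi-compact stack $\Bun_G(C)$ \cite[Section 1.2]{Zhao}. We have used the limit definition at all levels, and do not address this issue.
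\item At the origin, which is the Kapustin twist, the fiber is $\IC_\N(\Higgs_G(C))$. We do not claim that this category is self-dual. P\u adurariu and Toda \cite{PT} give reasons to formulate the Dolbeault correspondence using smaller categories.
\end{itemize}
\end{remark}

\end{document}
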